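\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\cC{\mathscr C}
\newcommand\cF{\mathscr F}
\newcommand\cA{\mathscr A}
\newcommand\GG{\Gamma}
\newcommand\UU{\Upsilon}
\newcommand\hP{\widehat\Pi}
\newcommand\tP{\widetilde\Pi}
\newcommand\wh{\widehat}
\newcommand\ssm{\smallsetminus}
\newcommand\ol{\overline}
\newcommand\sg{\sigma}
\newcommand\co{\colon}
\newcommand\tura{\twoheadrightarrow}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\push}{push}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
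\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\title{Congruence topologies on symmetric mapping class groups:\\ closed surfaces and odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sg$ be an automorphism of prime order $\ell$ of a closed surface of genus at least $2$, with quotient a sphere. Let $P$ be the group of mapping classes which commute with $\sg$ and preserve each of its fixed points. For $\ell=2$, this is the level $2$ subgroup of the hyperelliptic mapping class group. We prove that, for any class of finite groups $\cC$ containing $\Z/\ell$, a quotient of $P$ in $\cC$ is a $\cC$-congruence quotient as soon as the $\ell$-th powers of Dehn twists generate a nilpotent subgroup in it. In the hyperelliptic case, with any number of punctures, it follows that the pro-$q$ completion of the level $2$ subgroup is detected by the $\cC$-congruence topology if and only if $\cC$ contains $\Z/2$ and $\Z/q$. We also prove, for every prime $p$, the pro-$p$ congruence subgroup property for the centralizer of any finite $p$-group whose quotient surface has genus $0$.
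\end{abstract}

\section{Introduction}
Unless otherwise stated, surfaces are connected, oriented, of finite type, without boundary and of negative Euler characteristic. We write $\Mod(S)$ for the mapping class group of $S$ and $\GG(S)$ for its pure subgroup. If $S=S_{g,n}$ has genus $g$ and $n$ punctures, we put $\GG_{g,n}:=\GG(S)$.

By a \emph{class} we mean a family $\cC$ of finite groups, not all trivial, which is closed under subgroups, quotients and extensions. Examples are the class $\cF$ of all finite groups and the class $(p)$ of $p$-groups. The pro-$\cC$ completion of a group $G$ is $\wh G^\cC$, and $\wh G:=\wh G^\cF$.

\begin{definition}
Let $H\leq\Mod(S)$. The \emph{$\cC$-congruence topology} on $H$ is the one induced by $H\to\out(\wh\pi_1(S)^\cC)$, and $\check H^\cC$ is the associated completion. A finite quotient $H\to Q$ is a \emph{$\cC$-congruence quotient} if it is continuous for this topology. We say that $H$ has the \emph{pro-$p$ congruence subgroup property} if the $(p)$-congruence topology restricts to the pro-$p$ topology on some open subgroup.
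\end{definition}

For $g\geq2$, let $\UU_{g,n}\leq\GG_{g,n}$ be the preimage of the centralizer of a hyperelliptic involution of $S_g$. Let $\UU_{g,n}(m)$ be the kernel of its action on $H_1(S_g,\Z/m)$. The main theorem of Boggi's paper \cite[Theorem~1.4]{B2} assumes that $\Z/2\in\cC$ and makes two assertions:
\begin{enumerate}
\item[(a)] for $n\geq1$, all quotients of $\UU_{g,n}(2)$ in $\cC$ are $\cC$-congruence quotients;
\item[(b)] for all $n\geq0$, we have $\check\UU_{g,n}(2)^\cC=\wh\UU_{g,n}(2)^\cC$, under a condition on point-pushing subgroups which is verified there for $\cC=\cF$ and $\cC=(2)$.
\end{enumerate}
Boggi suggests that (a) should extend to closed surfaces. For $\cC=\cF$, he later extended (b) to the centralizers of all finite groups with quotient of genus at most $2$ (cf.\ \cite{B3}). For odd $p$, the pro-$p$ congruence subgroup property holds in genus $0$ by Asada \cite{As}. Hoshi and Iijima \cite{HI} proved that it fails for $\GG_{1,1}$ if $p\geq11$. We know of no published result on the closed case of (a) which does not follow from (b), and of no published analogue of (b) for an odd prime in positive genus.

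Let $\sg$ be an orientation preserving diffeomorphism of $S_g$, $g\geq2$, of prime order $\ell$, such that $S_g/\sg$ is a sphere. Let $r$ be the number of its fixed points. Denote by $P_g$ the subgroup of the centralizer of $\sg$ in $\GG_g$ which preserves each fixed point, and by $P_{g,n}$ its preimage in $\GG_{g,n}$. There is a central extension
\[1\to\langle\sg\rangle\to P_g\to\GG_{0,r}\to1.\]
Let $D\lhd P_g$ be the subgroup generated by the $\ell$-th powers of the lifts of the Dehn twists of $\GG_{0,r}$. For $\ell=2$, we have $P_{g,n}=\UU_{g,n}(2)$ and $D\leq\UU_g(4)$.

\begin{theorem}\label{main}
Let $\ell$ be any prime and $\cC$ any class containing $\Z/\ell$. Then $P_g$ is $\cC$-congruence open in the centralizer of $\sg$, and:
\begin{enumerate}
\item Every quotient of $P_g$ which belongs to $\cC$, and in which $D$ has nilpotent image, is a $\cC$-congruence quotient.
\item For all $n\geq0$ and all primes $q$ with $\Z/q\in\cC$, there is a natural epimorphism $\check P_{g,n}^\cC\tura\wh P_{g,n}^{(q)}$.
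\item For all $n\geq0$, we have $\check P_{g,n}^{(\ell)}=\wh P_{g,n}^{(\ell)}$.
\end{enumerate}
\end{theorem}

In the hyperelliptic case the hypotheses of (ii) are also necessary.

\begin{corollary}\label{hyp}
Let $g\geq2$ and $n\geq0$, let $\cC$ be any class and $q$ any prime. The identity of $\UU_{g,n}(2)$ extends to an epimorphism $\check\UU_{g,n}(2)^\cC\tura\wh\UU_{g,n}(2)^{(q)}$ if and only if $\Z/2\in\cC$ and $\Z/q\in\cC$. In this case there is also a natural epimorphism $\check\UU_g(4)^\cC\tura\wh\UU_g(4)^{(q)}$.
\end{corollary}

For the class of $p$-groups we can allow arbitrary symmetry groups in the class, and arbitrary quotient surfaces.

\begin{theorem}\label{pgroups}
Let $G$ be a finite $p$-group of orientation preserving diffeomorphisms of a surface $S$, closed or not. Let $\Sigma$ be $S/G$ with its branch points removed, and let $h$ be its genus. The centralizer of $G$ in $\Mod(S)$ has the pro-$p$ congruence subgroup property if and only if $\GG(\Sigma)$ has it. In particular:
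\begin{enumerate}
\item the property holds if $h=0$, for every prime $p$;
\item it holds if $p=2$ and $h\leq2$;
\item it fails if $p\geq11$ and $h=1$.
\end{enumerate}
\end{theorem}

Thus the pro-$2$ case of (b) extends to every prime, provided that the hyperelliptic involution is replaced by a group of automorphisms of $p$-power order. We do \emph{not} prove the closed case of (a) in full: the nilpotency condition in (i) of Theorem~\ref{main} remains (cf.\ Section~\ref{open}).

The proofs use neither (a) nor (b). We mention this because the argument in \cite{B2} goes through Lemma~6.7 there. That lemma asserts that the involution is self-centralizing in the deck groups of certain finite coverings, and it fails for double coverings of $S_g$, where the deck group is abelian. For $\cC=\cF$ or $(2)$ one only needs a profinite version, which is true. We have not been able to check this step for other classes.

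As in \cite{B1,B2,B3}, we first pass from $S$ to the complement of the fixed points of $\sg$, and then apply a genus $0$ argument going back to Asada \cite{As}. In those papers, the first step rests on the triviality of the centralizer of $\sg$ in a completed braid group. This is not available when the loops around the fixed points are completed at a prime $q\neq\ell$. Instead, we show that the map $x\mapsto(x,\sg x)$ embeds the group generated by these loops as a \emph{free factor} of a free pro-$q$ group (Section~\ref{fixed}). This requires a Birman exact sequence for cuspidally pro-$q$ completions, which we prove in Section~\ref{birman}.

\section{Cuspidally pro-$q$ completions}
Throughout, $q$ is a prime and $\cC$ a class containing $\Z/q$. Actions of mapping class groups on finitely generated profinite groups are tacitly extended to their profinite completions. By compactness, a finite quotient of $H\leq\Mod(S)$ is a $\cC$-congruence quotient if and only if it kills the kernel of $\wh H\to\out(\wh\pi_1(S)^\cC)$.

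\subsection{Saturated completions}
Consider a family of finite index normal subgroups of $\pi_1(S)$ which is closed under finite intersections and under $V\mapsto V^q[V,V]$. We call the associated completion $\ol\pi$ \emph{$q$-saturated}. If $V$ is open and normal in $\ol\pi$ and $X_V\to S$ is the corresponding covering, then the maximal pro-$q$ quotient of $V$ is $\wh\pi_1(X_V)^{(q)}$. The pro-$\cC$ completion is $q$-saturated.

\begin{lemma}\label{slim}
Let $\ol\pi$ be a $q$-saturated completion of $\pi_1(S)$.
\begin{enumerate}
\item The centralizer of any $a\neq1$ has index divisible by $q^\infty$. In particular, $\ol\pi$ is centerfree.
\item The centralizer of a simple loop $u$ around a puncture is $\ol{\langle u\rangle}$.
\item An automorphism which restricts to an inner automorphism of an open normal subgroup is inner.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ run over the open normal subgroups. Since $\chi(X_V)<0$, the Lefschetz formula shows that $\ol\pi/V$ acts faithfully on $H_1(X_V,\Z_q)$.

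(i): If the index of the centralizer of $a$ is not divisible by $q^\infty$, its intersection with $V$ has open image in $H_1(X_V,\Z_q)$. So $a$ acts trivially on this module, and $a\in V$ for all $V$.

(ii): An element centralizing $u$ fixes the homology class of the loop around the puncture of $X_V$ determined by $u$. Distinct punctures have distinct classes, so the element fixes that puncture and lies in $\langle u\rangle V$.

(iii): We may assume that the automorphism $\alpha$ is the identity on $V$. Then $a^{-1}\alpha(a)$ centralizes $V$ for every $a$, and is trivial by (i).
\end{proof}

\subsection{Removing points}
Put $\Pi:=\pi_1(S)$ and write $\hP$ for its pro-$\cC$ completion. For a finite set $W\subset S$, let $\tP_W$ be the completion of $\pi_1(S\ssm W)$ with respect to the quotients in $\cC$ in which the loops around the points of $W$ normally generate a $q$-group. This completion is $q$-saturated, and there is an exact sequence
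\[1\to R_W\to\tP_W\to\hP\to1,\]
with $R_W$ a pro-$q$ group. Such \emph{cuspidally pro-$q$} quotients appear in the work of Mochizuki \cite{Mo} and of Sa\"{\i}di and Tamagawa \cite{ST}.

For $V$ open and normal in $\hP$, let $W_V\subset X_V$ be the preimage of $W$, and put $\widetilde W:=\varprojlim W_V$. The mod $q^k$ homology covering of any $X_V$ belongs to the tower. Therefore
\begin{equation}\label{vanish}
\varprojlim_V H_1(X_V,\Z_q)=0\qquad\text{and}\qquad\varprojlim_V H_2(X_V,\Z_q)=0.
\end{equation}

\begin{lemma}\label{free}
For $W\neq\emptyset$, the group $R_W$ is free pro-$q$. It is the maximal pro-$q$ quotient of the kernel of $\wh\pi_1(S\ssm W)\to\hP$. The loops around the removed points identify $R_W^{\rm ab}$ with $\Z_q[[\widetilde W]]$.
\end{lemma}

\begin{proof}
Both $R_W$ and the maximal pro-$q$ quotient in question are the inverse limit of the free pro-$q$ groups $\wh\pi_1(X_V\ssm W_V)^{(q)}$. Hence $H^2(R_W,\F_q)=0$ and $R_W$ is free. The last claim follows from \eqref{vanish} by passing to the limit in the exact sequences
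\[H_2(X_V,\Z_q)\to\Z_q[W_V]\to H_1(X_V\ssm W_V,\Z_q)\to H_1(X_V,\Z_q)\to0.\qedhere\]
\end{proof}

\subsection{Free factors and invariant measures}
\begin{lemma}\label{factor}
Let $R\to R'$ be a homomorphism from a nontrivial pro-$q$ group to a free pro-$q$ group, which is injective on $H_1(\,\cdot\,,\F_q)$. Then it is injective and its image is its own normalizer.
\end{lemma}

\begin{proof}
Choose a closed complement $C$ to $H_1(R,\F_q)$ in $H_1(R',\F_q)$. Let $R''$ be a free pro-$q$ group with Frattini quotient $C$, and lift $R''\to C$ to $R'$. The induced map from the free pro-$q$ product $R\amalg R''$ to $R'$ is bijective on Frattini quotients, hence surjective. It has a section because $R'$ is free, and the section is surjective for the same reason. So $R'=R\amalg R''$. By \cite[Theorem~9.1.12]{RZ}, a free factor meets trivially its conjugate by any element outside it.
\end{proof}

We view the elements of $\Z_q[[Y]]$, for a profinite set $Y$, as measures on $Y$.

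\begin{lemma}\label{measure}
Let a profinite group $L$ act continuously on $Y$. Let $Y_0\subset Y$ be a closed subset, possibly empty, outside which all stabilizers have index divisible by $q^\infty$. Then every $L$-invariant $\mu\in\Z_q[[Y]]$ is supported on $Y_0$.
\end{lemma}

\begin{proof}
Let $C$ be a clopen set disjoint from $Y_0$ and let $L'$ be an open subgroup preserving $C$. By compactness, for each $k$ there is a finite quotient of the $L'$-set $C$ in which all orbits have cardinality divisible by $q^k$. So $\mu(C)\in q^k\Z_q$ for all $k$.
\end{proof}

\section{A Birman exact sequence}\label{birman}
For $\cC=(q)$, the next result is due to Matsumoto \cite{Ma} for open surfaces and to Hoshi and Mochizuki \cite{HM} for closed ones (cf.\ \cite[Corollary~4.7 and Remark~4.8]{B2}). We need it for all classes, and give a direct proof. Filtrations of the kind used below are familiar from the theory of cuspidalization \cite{Mo,ST}, where rigidity comes from Frobenius weights. Here it comes from point-pushing.

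\begin{theorem}\label{lift}
Let $y\in S$. An element $\psi\in\wh{\Mod}(S,y)$ acts as the identity on $\hP=\wh\pi_1(S,y)^\cC$ if and only if its outer action on $\tP_y$ is trivial.
\end{theorem}

\begin{proof}
Replace $y$ by a boundary circle containing the base point, and let $t$ be the boundary loop. The mapping class group $\mathscr M$ relative to this circle acts on $F:=\tP_y$ and fixes $t$. It surjects onto $\Mod(S,y)$, with kernel generated by the boundary twist, which acts as $\inn t^{\pm1}$. Lift $\psi$ to $\wh{\mathscr M}$ and identify it with its image in $\aut F$.

If $\psi$ is inner, then by (ii) of Lemma~\ref{slim} it lies in $Z:=\ol{\langle\inn t\rangle}$, and so acts trivially on $\hP$. Conversely, assume that it acts trivially on $\hP$. We show that $\psi\in Z$.

\smallskip\noindent\emph{Step 1: a filtration.}
Put $R:=R_y$, let $\gamma_mR$ be its closed lower central series, and put $L_m:=\gamma_mR/\gamma_{m+1}R$. Let $\cA_m$ be the group of automorphisms of $F$ which fix $t$ and induce the identity on $F/\gamma_mR$. Then $\psi\in\cA_1$ and $\bigcap_m\cA_m=1$.

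For $\alpha\in\cA_m$, the map $c_\alpha(f):=\alpha(f)f^{-1}\in L_m$ is a cocycle on $F$. Its restriction to $R$ is an $F$-equivariant homomorphism which kills $t$, so it vanishes. Hence $\alpha\mapsto c_\alpha$ embeds $\cA_m/\cA_{m+1}$ in $Z^1(\hP,L_m)$. In particular, $\cA_1$ is a pro-$q$ group.

By Lemma~\ref{free}, we have $L_1=\Z_q[[\hP]]$, with $a\in\hP$ corresponding to the conjugate of $t$ by a lift of $a$. Since $R$ is free, the Magnus expansion gives a natural embedding
\[L_m\hookrightarrow M:=L_1^{\wh\otimes m}=\Z_q[[\hP^m]].\]
Here $\hP$ acts by diagonal left multiplication. Let $e$ be the Dirac measure at $(1,\dots,1)$, and put $\partial\mu(a):=a\mu-\mu$ for $\mu\in M$. For $m=1$, the cocycle of $\inn t^\kappa$ is $-\kappa\,\partial e$. So $Z\cap\cA_2=1$.

\smallskip\noindent\emph{Step 2: point-pushing.}
The kernel of $\mathscr M\to\Mod(S)$ is an extension of $\Pi$ by the boundary twist, and it acts on $\Pi$ through the corresponding inner automorphisms. Let $J$ be the closure of its image in $\aut F$. Then $J$ maps onto the group $\hP$ of inner automorphisms of $\hP$, with pro-$q$ kernel $J\cap\cA_1$. So $J$ is a pro-$\cC$ group.

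It follows that $\Pi\to J/Z$ extends to an epimorphism $\hP\to J/Z$. Its composition with $J/Z\to\hP$ is the identity, and so $J\cap\cA_1=Z$. Since $\psi$ normalizes $J$ and $J$ normalizes $\cA_1$, we obtain
\begin{equation}\label{comm}
[J,\psi]\subset Z.
\end{equation}
As $Z$ commutes with $J$ and $\psi$, this remains true if we multiply $\psi$ by an element of $Z$.

Suppose now that $\psi\in\cA_m$, and put $c:=c_\psi\in Z^1(\hP,M)$. An element $u\in J$ with image $b\in\hP$ fixes $t$, so it acts on $M$ by diagonal conjugation by $b$. By \eqref{comm},
\begin{equation}\label{inv}
u\cdot c-c=\kappa(u)\,\partial e\quad\text{for some }\kappa(u)\in\Z_q,\qquad\text{where }(u\cdot c)(a):=b\,c(b^{-1}ab)\,b^{-1}.
\end{equation}

\smallskip\noindent\emph{Step 3: $c$ is a coboundary.}
By density, it suffices to show that its class $[c]$ in $H^1(\Pi,M)=H^1(S,M)$ vanishes. Inner automorphisms act trivially on cohomology. So \eqref{inv} says that $[c]$ is invariant under the diagonal \emph{right} multiplication of $\Pi$ on the coefficients.

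In the coordinates $(a_1;a_1^{-1}a_2,\dots,a_1^{-1}a_m)$ on $\hP^m$, Shapiro's lemma and \eqref{vanish} give
\[H_1(S,M)=\varprojlim_V H_1(X_V,\Z_q)\otimes\Z_q[(\hP/V)^{m-1}]=0.\]
Let $I_j\leq\hP$ be the closed subgroup generated by a loop around the $j$-th puncture of $S$. By Poincar\'e--Lefschetz duality and the exact sequence of $S$ relative to its ends, we get an embedding
\[H^1(S,M)\hookrightarrow\bigoplus_j\Z_q[[I_j\backslash\hP^m]],\]
compatible with right multiplication. If $S$ is closed, the target is zero. In general, the stabilizers for the right action of $\hP$ on $I_j\backslash\hP^m$ are procyclic, so they have index divisible by $q^\infty$ by (i) of Lemma~\ref{slim}. By Lemma~\ref{measure}, the target has no nonzero invariants. Hence $c=\partial\mu$ for some $\mu\in M$.

\smallskip\noindent\emph{Step 4: conclusion.}
By Lemma~\ref{measure}, the map $\partial$ is injective. So \eqref{inv} becomes $b\mu b^{-1}-\mu=\kappa(u)e$. Comparing total masses gives $\kappa(u)=0$. Thus $\mu$ is invariant under diagonal conjugation, and Lemmas~\ref{slim} and~\ref{measure} give $\mu=\kappa e$ for some $\kappa\in\Z_q$.

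For $m=1$, we replace $\psi$ by $\psi\inn t^\kappa\in\cA_2$. For $m\geq2$, choose $a\neq1$ in $\hP$ and a clopen set $C\subset\hP$ which contains $a$ but not $1$. The elements of $L_m$ are limits of sums of Lie brackets, so they have mass zero on $C^m$. The element $c(a)=\kappa(ae-e)$ of $L_m$ has mass $\kappa$ there. So $\kappa=0$ and $\psi\in\cA_{m+1}$. By induction, the modified $\psi$ is trivial.
\end{proof}

Note that, if the $(p)$-congruence topology is the pro-$p$ topology on a group, the same holds on each of its open subgroups.

\begin{corollary}\label{marked}
Let $H\leq\Mod(S)$ and let $H'\leq\Mod(S\ssm y)$ be its preimage in $\Mod(S,y)$. There is an exact sequence
\[1\to\wh\pi_1(S)^{(p)}\to\check H'^{(p)}\to\check H^{(p)}\to1.\]
If $\check H^{(p)}=\wh H^{(p)}$, then $\check H'^{(p)}=\wh H'^{(p)}$. Moreover, $H$ has the pro-$p$ congruence subgroup property if and only if $H'$ has it.
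\end{corollary}

\begin{proof}
Take $\cC=(p)$ and $q=p$, so that $\tP_y=\wh\pi_1(S\ssm y)^{(p)}$. By Theorem~\ref{lift}, $\check H'^{(p)}$ is the closure of $H'$ in $\aut\hP$. As $\hP$ is centerfree, this gives the exact sequence. The second claim follows by comparing it with the right exact sequence of pro-$p$ completions. Applied to open subgroups of $H$, this gives one implication of the last claim. For the converse, the exact sequence shows that $H'\to H$ is continuous and open, and a quotient of a pro-$p$ topology is the pro-$p$ topology.
\end{proof}

\section{Removing the fixed points of an automorphism}\label{fixed}
For a finite group $G$ of orientation preserving diffeomorphisms of $S$, let $\UU(G)$ be the group of connected components of the group of orientation preserving diffeomorphisms commuting with $G$. By Birman--Hilden theory \cite{BH,MH}, this is the centralizer of $G$ in $\Mod(S)$.

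In this section $\sg$ has prime order $\ell$, with fixed point set $W$, and $\UU:=\UU(\langle\sg\rangle)$. The genus of $S/\sg$ is arbitrary.

\begin{theorem}\label{opening}
Assume that $\cC$ contains $\Z/\ell$ and $\Z/q$. If $\phi\in\wh\UU$ has trivial outer action on $\hP$, then it has trivial outer action on $\tP_W$.
\end{theorem}

We may assume that $W\neq\emptyset$. Let $\mathbb D\to S$ be the universal covering and $\Delta$ the group of lifts to $\mathbb D$ of the powers of $\sg$. Its pro-$\cC$ completion $\wh\Delta$ contains $\hP$ with index $\ell$ and acts on $\widetilde W$. The group $\hP$ acts freely on $\widetilde W$ with quotient $W$. So each $\tilde w\in\widetilde W$ is fixed by a unique element $s_{\tilde w}\in\wh\Delta$ lying over $\sg$. This element has order $\ell$ and depends continuously on $\tilde w$.

\begin{lemma}\label{separate}
The map $\tilde w\mapsto s_{\tilde w}$ is injective.
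\end{lemma}

\begin{proof}
Suppose that $s'=s_{\tilde w}=s_{\tilde w'}$ with $\tilde w\neq\tilde w'$. Choose $V\leq\hP$, open and normal in $\wh\Delta$, such that the images $w,w'\in X_V$ are distinct. The orbifold $O:=[X_V/\langle s'\rangle]$ has negative Euler characteristic and pro-$\cC$ fundamental group $V\langle s'\rangle$. The points $w,w'$ give distinct cone points of $O$, and $s'$ generates an inertia group above each of them.

However, $\pi_1(O)$ has a finite $\ell$-quotient which kills the loop around $w'$ but not the loop around $w$. If $O$ has a puncture or a third cone point, we can take $\Z/\ell$. Otherwise $O$ is closed of positive genus, and we take the Heisenberg group of order $\ell^3$, sending the loop around $w$ to a nontrivial commutator. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opening}]
Choose $x\in S\ssm W$ and put $y:=\sg x$. Let $\UU_x$ be defined like $\UU$, using the diffeomorphisms which fix $x$, and hence $y$. Pushing the orbit of $x$ gives an exact sequence
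\[\pi_1(S\ssm W,x)\xrightarrow{\ \push\ }\UU_x\to\UU\to1,\]
normalized so that $\push(\gamma)$ acts on $\pi_1(S\ssm W,x)$ by conjugation by $\gamma$. We pass to profinite completions and put
\[N:=\ker\bigl(\wh\pi_1(S\ssm W,x)\to\hP\bigr),\qquad E:=\ker\bigl(\wh\UU_x\to\aut\wh\pi_1(S,x)^\cC\bigr).\]
Then $\push(N)$ is a normal subgroup of $E$, and $\phi$ has a lift $\psi\in E$.

Since $\UU_x$ commutes with $\sg$, the elements of $E$ also act trivially on $\wh\pi_1(S,y)^\cC$. By Theorem~\ref{lift}, they act by inner automorphisms on $F:=\tP_y$, which we now base at $x$. The groups $F$ and $\hP$ are centerfree. So the conjugating element is unique and lies in $R_y$, and we get a continuous homomorphism
\[\theta\co E\to R_y.\]
By Lemma~\ref{free}, the restriction of $\theta\circ\push$ to $N$ factors through a homomorphism $\vartheta\co R_W\to R_y$.

We compute $\vartheta$ on abelianizations. Let $S(2)$ be the configuration space of two ordered points, and let $\gamma\in\pi_1(S\ssm W,x)$ be null-homotopic in $S$. The braid $(\gamma,\sg\gamma)\in\pi_1(S(2),(x,y))$ has null-homotopic strands. So it belongs to the subgroup $\pi_1(S\ssm y,x)$, and $\push(\gamma)$ acts on this subgroup by conjugation by it. Thus $\vartheta(\gamma)$ is represented by this braid.

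Fix a lift $s\in\Delta$ of $\sg$ and a point $\tilde x\in\mathbb D$ over $x$, and put $\tilde y:=s\tilde x$. The kernel of $\pi_1(S(2))\to\Pi\times\Pi$ is the fundamental group of the complement in $\mathbb D\times\mathbb D$ of the disjoint graphs
\[\Lambda_a:=\{(az,z)\mid z\in\mathbb D\},\qquad a\in\Pi.\]
This complement fibres over the second factor, with fibre $\mathbb D\ssm\Pi\tilde y$. A meridian of $\Lambda_a$ is homologous to the loop around $a\tilde y$ in the fibre.

The map $z\mapsto(z,\sg z)$ lifts to $z\mapsto(z,sz)$, which meets $\Lambda_a$ exactly at the fixed points of $as$. Near such a point $as$ is a rotation $z\mapsto\zeta z$ with $\zeta\neq1$, so the intersection number is $+1$. Therefore
\[\vartheta^{\rm ab}\co\Z_q[[\widetilde W]]\to\Z_q[[\hP\tilde y]]\qquad\text{sends}\qquad\tilde w\mapsto s_{\tilde w}s^{-1}\tilde y.\]
We have checked this for the points of $\mathbb D$ over $W$, and the general case follows by continuity.

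By Lemma~\ref{separate}, $\vartheta$ is injective on $H_1(\,\cdot\,,\F_q)$. By Lemma~\ref{factor}, it is injective and $\vartheta(R_W)$ is its own normalizer in $R_y$. But $\theta(E)$ normalizes $\vartheta(R_W)=\theta(\push N)$, so these two groups are equal. After multiplying $\psi$ by an element of $\push(N)$, we may then assume that $\psi$ acts as the identity on $F$. It is still a lift of $\phi$.

For any $\gamma\in\wh\pi_1(S\ssm W,x)$, the element $\nu:=\psi(\gamma)\gamma^{-1}$ lies in $N$. Moreover $\push(\nu)=[\psi,\push(\gamma)]$ acts trivially on $F$. As $\vartheta$ is injective, $\nu$ is trivial in $R_W$. Hence $\psi$ acts as the identity on $\tP_W$.
\end{proof}

\section{Congruence subgroup properties}
\subsection{The sphere}
We adapt the induction of Asada \cite{As} (cf.\ also \cite[Section~5]{B2}). Assume that $\cC$ contains $\Z/\ell$ and $\Z/q$. Fix points $w_1,\dots,w_r$ on the sphere. For $I\subset\{1,\dots,r\}$ with $|I|\geq3$, let $\Sigma_I$ be the complement of $\{w_i\}_{i\in I}$ and put $\GG_I:=\GG(\Sigma_I)$. We write $k$ for the index set $\{1,\dots,k\}$.

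Let $F_I$ be the completion of $\pi_1(\Sigma_I)$ with respect to the quotients in $\cC$ in which the $\ell$-th powers of the simple loops $x_i$ around the $w_i$ normally generate a $q$-group. This completion is $q$-saturated. A quotient of $\GG_I$ is \emph{$q$-admissible} if it belongs to $\cC$ and the $\ell$-th powers of all Dehn twists generate a $q$-group in it.

\begin{proposition}\label{sphere}
If $\phi\in\wh\GG_{0,r}$ has trivial outer action on $F_r$, then it is trivial in every $q$-admissible quotient.
\end{proposition}

\begin{proof}
Let $\phi_I$ be the image of $\phi$ in $\wh\GG_I$. For $j\notin I$, the element $\phi_{I\cup\{j\}}$ has trivial outer action on the quotient $F_{I\cup\{j\}}$ of $F_r$. Using a tangential base point at $w_j$, we represent it by an automorphism which fixes $x_j$. By (ii) of Lemma~\ref{slim}, this is conjugation by an element of $\ol{\langle x_j\rangle}$. Filling in $w_j$, we obtain:
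\begin{itemize}
\item[$(*)$] conjugation by $\phi_{I\cup\{j\}}$ induces the identity on the completion $F_I$ of the point-pushing subgroup $\pi_1(\Sigma_I,w_j)\lhd\GG_{I\cup\{j\}}$.
\end{itemize}
We prove by induction on $k\geq3$ that $\phi_k$ is trivial in all $q$-admissible quotients of $\GG_k$. The group $\GG_3$ is trivial.

Let $\delta\subset\Sigma_{k+1}$ be a simple closed curve enclosing $w_k$ and $w_{k+1}$. We choose the loop $x_k\in\pi_1(\Sigma_k,w_{k+1})$ so that its push is the Dehn twist $\tau_\delta^{\pm1}$. Consider the forgetful map
\[\rho\co\GG_{k+1}\to\GG_{\{1,2,k,k+1\}}=\pi_1(\Sigma_{\{1,2,k\}}).\]
The stabilizer of $\delta$ in $\GG_{k+1}$ is a central extension of $\GG_k$ by $\langle\tau_\delta\rangle$. The map $\rho$ sends it onto $\langle\tau_\delta\rangle$, preserving $\tau_\delta$. The kernel of $\rho$ on the stabilizer therefore defines a section $\varsigma\co\GG_k\to\GG_{k+1}$ with three properties: its image commutes with $\tau_\delta$; the map $\rho\circ\varsigma$ is trivial; and $\varsigma$ sends a Dehn twist to the product of a Dehn twist disjoint from $\delta$ with a power of $\tau_\delta$.

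Write $\phi_{k+1}=f\cdot\varsigma(\phi_k)$ with $f\in\wh\pi_1(\Sigma_k)$. By $(*)$, the image $\bar f\in F_k$ commutes with $x_k$, so $\bar f\in\ol{\langle x_k\rangle}$. Moreover $\rho(f)=\rho(\phi_{k+1})$. By $(*)$ for $I=\{1,2,k\}$, the image of this element in $F_{\{1,2,k\}}$ is central, hence trivial.

The projection $F_k\to F_{\{1,2,k\}}$ is injective on $\ol{\langle x_k\rangle}$. Indeed, in both groups this subgroup is $\varprojlim_a\Z/\ell q^a$: it is no larger by definition, and no smaller in view of the cyclic quotients. So $\bar f=1$.

Let now $Q$ be a $q$-admissible quotient of $\GG_{k+1}$. The loops $x_i$ are pushed to Dehn twists or their inverses. So $\pi_1(\Sigma_k)\to Q$ factors through $F_k$, and $f$ is trivial in $Q$. By the third property of $\varsigma$, the image of $\varsigma(\GG_k)$ in $Q$ is a $q$-admissible quotient of $\GG_k$. By induction, $\varsigma(\phi_k)$ is trivial in $Q$ as well.
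\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $S=S_g$, so that $(S\ssm W)/\sg=\Sigma_r$. We first observe that $\check P_g^{(\ell)}$ is a pro-$\ell$ group. The group $\Delta$ is generated by the loops around the cone points, and the lifts to $\mathbb D$ of the elements of $P_g$ preserve the conjugacy class of each of them. So these lifts act trivially on the Frattini quotient of $\wh\Delta^{(\ell)}$. Hence they act through a pro-$\ell$ group on $\wh\Delta^{(\ell)}$ (cf.\ \cite[Lemma~4.5.5]{RZ}) and on its subgroup $\wh\pi_1(S)^{(\ell)}$.

\smallskip\noindent(i): Let $\phi\in\wh\UU$ have trivial outer action on $\hP$, and let $q$ be any prime with $\Z/q\in\cC$. By Theorem~\ref{opening}, $\phi$ has trivial outer action on $\tP_W$. The points of $W$ have distinct classes in $H_1(S\ssm W,\Z_q)$, so $\phi\in\wh P_g$. This shows that $P_g$ is open.

The loops around the points of $W$ are the $\ell$-th powers of the loops around the punctures of $\Sigma_r$. Since $\Z/\ell\in\cC$, taking normal cores shows that $\tP_W$ is an open normal subgroup of $F_r$, of index $\ell$. By (iii) of Lemma~\ref{slim}, $\phi$ has trivial outer action on $F_r$. By Proposition~\ref{sphere}, its image in $\wh\GG_{0,r}$ is trivial in all $q$-admissible quotients.

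Let $\lambda\co P_g\to Q$ be a quotient as in the statement, and let $\eta$ be the action of $P_g$ on $H_1(S,\Z/\ell^2)$. Then $\eta(P_g)$ is an $\ell$-group and $\eta(\phi)=1$. Also $\eta(\sg)\neq1$, because the level $\ell^2$ subgroup of $\GG_g$ is torsion free. Replacing $\lambda$ by $(\lambda,\eta)$, which still satisfies the hypotheses, we may assume that $\eta$ factors through $\lambda$.

The image $L$ of $D$ in $\ol Q:=Q/\langle\lambda(\sg)\rangle$ is nilpotent and normal. For each prime $q$ with $\Z/q\in\cC$, the quotient of $\ol Q$ by the prime-to-$q$ part of $L$ is a $q$-admissible quotient of $\GG_{0,r}$. The group $\ol Q$ embeds in the product of these quotients. So $\lambda(\phi)$ is a power of $\lambda(\sg)$. Applying $\eta$, we conclude that $\lambda(\phi)=1$.

\smallskip\noindent(iii): For $n=0$, the group $\check P_g^{(\ell)}$ is pro-$\ell$, and by (i) it dominates all finite $\ell$-quotients of $P_g$. The general case follows by induction from Corollary~\ref{marked}.

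\smallskip\noindent(ii): For $q=\ell$, this follows from (iii), since $(\ell)\subset\cC$. Let $q\neq\ell$ and let $Q$ be a finite $q$-quotient of $P_{g,n}$. The kernel $B$ of $P_{g,n}\to P_g$ is the pure braid group of $S_g$, and $H_1(B,\F_q)=H_1(S_g,\F_q)^n$. A lift of $\sg$ acts on this space diagonally through $\sg$. The coinvariants vanish, because $S_g/\sg$ is a sphere and $q\neq\ell$.

So the image $\ol B$ of $B$ in the $q$-group $Q$ satisfies $\ol B=[\ol B,Q]\ol B^q$, which forces $\ol B=1$. Thus $Q$ is a quotient of $P_g$. We conclude by (i), since $P_{g,n}\to P_g$ is continuous for the $\cC$-congruence topologies.\qed

\subsection{Proof of Corollary~\ref{hyp}}
Sufficiency is (ii) of Theorem~\ref{main}. Given a finite $q$-quotient of $\UU_g(4)$, take the normal core of its kernel in $\UU_g(2)$. Since $\UU_g(2)/\UU_g(4)$ is an elementary abelian $2$-group, we have $D\leq\UU_g(4)$, and the resulting quotient of $\UU_g(2)$ satisfies the hypotheses of (i) of Theorem~\ref{main}. This proves the last claim.

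For necessity, let $\tau_1,\tau_2\in\UU_{g,n}$ be Dehn twists which project to the standard half twists exchanging $w_1,w_2$ and $w_2,w_3$, respectively. Forget all branch points except $w_1,\dots,w_4$. The images of $\tau_1^2$ and $\tau_2\tau_1^2\tau_2^{-1}$ then form a basis of $H_1(\GG_{0,4},\Z)$. So there is a homomorphism $\lambda\co\UU_{g,n}(2)\to\Z/q$ with
\[\lambda(\tau_1^2)=1,\qquad\lambda(\tau_2\tau_1^2\tau_2^{-1})=0.\]
Suppose that $\lambda$ is continuous. Then $\pi_1(S_{g,n})$ has a characteristic quotient $A\in\cC$ such that $\lambda$ kills the elements of $\UU_{g,n}(2)$ which are trivial in $\out A$. Put $d:=|A|$. The $d$-th power of any Dehn twist is trivial in $\out A$.

In particular $\lambda(\tau_1^{2d})=0$, so $q$ divides $d$ and $\Z/q\in\cC$. If $d$ were odd, we would have $\tau_2^{d+1}\in\UU_{g,n}(2)$, and then
\[1=\lambda(\tau_2^{d+1}\tau_1^2\tau_2^{-d-1})=\lambda(\tau_2\tau_1^2\tau_2^{-1})=0.\]
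Hence $d$ is even and $\Z/2\in\cC$.\qed

\subsection{Proof of Theorem~\ref{pgroups}}
Here $\cC=(p)$ and $\ell=q=p$. Let $S^\circ\subset S$ be the locus where $G$ acts freely, so that $\Sigma=S^\circ/G$. Descent gives a homomorphism $\UU(G)\to\Mod(\Sigma)$ whose kernel is the center $Z(G)$. Let $K$ and $K'$ be the kernels of the outer actions of $\wh\UU(G)$ on $\wh\pi_1(S)^{(p)}$ and on $\wh\pi_1(\Sigma)^{(p)}$. We claim that
\[K'=K\cdot Z(G).\]

We prove $K\subset K'$ by induction on $|G|$. Let $\sg\in Z(G)$ have order $p$, with fixed point set $W$, and put $S_1:=(S\ssm W)/\sg$. By Theorem~\ref{opening}, an element $\phi\in K$ has trivial outer action on $\tP_W=\wh\pi_1(S\ssm W)^{(p)}$. This is an open normal subgroup of $\wh\pi_1(S_1)^{(p)}$. By (iii) of Lemma~\ref{slim}, $\phi$ has trivial outer action on the latter group. The group $G/\langle\sg\rangle$ acts faithfully on $S_1$, and the quotient of its free locus is $\Sigma$. So the inductive hypothesis applies.

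Conversely, let $\phi\in K'$. Lift it to the profinite completion of the equivariant mapping class group with a base point in $S^\circ$. The lift acts on $\wh\pi_1(\Sigma)^{(p)}$ as conjugation by some $\gamma$, and it induces the identity on the quotient $G$. So the image of $\gamma$ in $G$ is central. Hence $\phi$ has the same outer action on $\wh\pi_1(S^\circ)^{(p)}$, and then on $\wh\pi_1(S)^{(p)}$, as an element of $Z(G)$. This proves the claim.

The image of $\UU(G)$ is open in $\Mod(\Sigma)$. Indeed, it contains the pure classes with trivial outer action on a characteristic finite $p$-quotient of $\pi_1(\Sigma)$ dominating $G$. Also, $Z(G)$ embeds in $\check\UU(G)^{(p)}$, since it acts faithfully on $H_1(S,\Z_p)$. By the claim, a sufficiently small open subgroup of $\UU(G)$ is therefore mapped isomorphically and homeomorphically onto an open subgroup of $\GG(\Sigma)$. This proves the stated equivalence.

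The group $\GG_{0,r}$ acts trivially on $H_1(\Sigma_r,\F_p)$, so its $(p)$-congruence completion is pro-$p$. All its finite $p$-quotients are $p$-admissible. So it has the property by Proposition~\ref{sphere}, as Asada showed. This gives (i).

Applied to the central involutions of $S_{1,1}$ and $S_2$, item (i) gives the pro-$2$ property for $\GG_{1,1}$ and $\GG_2$. Corollary~\ref{marked} extends it to any number of punctures, which gives (ii).

Finally, Hoshi and Iijima \cite{HI} proved that $\GG_{1,1}$ does not have the pro-$p$ congruence subgroup property for $p\geq11$. By Corollary~\ref{marked}, neither does $\GG_{1,r}$ for $r\geq1$. This gives (iii).\qed

\subsection{Some open questions}\label{open}
The full closed surface version of (a) is the following.

\begin{question}
Does (i) of Theorem~\ref{main} hold without the condition on $D$?
\end{question}

Our argument needs $R_y$ to be pro-$q$. This is what makes the point-pushing group $J$ in the proof of Theorem~\ref{lift} a pro-$\cC$ group. For $\ell=2$, the simplest quotients not covered are metabelian. They come from $\GG_{0,4}$, through the $q$-torsion of the Jacobians of Fermat curves of odd degree prime to $q$.

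\begin{question}
For $p$ odd and $g\geq2$, does $\UU_g$ have the pro-$p$ congruence subgroup property?
\end{question}

Corollary~\ref{hyp} shows that the level $2$ subgroup cannot be used for this purpose. It gives no information on the level $p$ subgroup.

\end{document}
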